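\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Higman embedding theorems for self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated group embeds in a finitely generated self-similar group if and only if it has a faithful computable action on a regular rooted tree. It embeds in a finitely $L$-presented self-similar group if and only if, in addition, its word problem is solvable. In both cases the larger group can be chosen to be a just-infinite regular branch group. As an application, we embed all automaton groups, all finitely generated linear groups, the groups $\mathrm{Aut}(F_n)$ and the mapping class groups in finitely $L$-presented self-similar groups.
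\end{abstract}

\section{Introduction}
Higman's embedding theorem~\cite{Hig61} describes an algebraic class of groups in terms of computability: the finitely generated subgroups of finitely presented groups are exactly the recursively presented ones. Thus a finite presentation of a group puts no restriction on its subgroups beyond the evident one.

A wreath recursion is a second way to describe an infinite group by finite data. The groups obtained in this way are the finitely generated self-similar groups. The best known examples, such as the Grigorchuk group and the Basilica group, are not finitely presented, but they have finite $L$-presentations; see~\cite{Bar03,Har11}. Having both descriptions makes them accessible to computation. The recursion exhibits finite quotients, and the $L$-presentation permits coset enumeration and the computation of low-index subgroups, as Hartung showed in~\cite{Har11}. It is natural to ask how special these groups are, and in particular which groups they can contain.\smallskip

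The answers known to us concern particular families. Brunner and Sidki~\cite{BS98} embedded $\GL_n(\Z)$ in a group generated by a finite automaton, and Zaremsky~\cite{Zar25} embedded the finitely generated subgroups of $\GL_n({\mathbb Q})$ in finitely presented self-similar groups. For recent results on wreath products, see~\cite{ADO26}. Each of these constructions uses a virtual endomorphism supplied by the algebraic structure at hand. General embedding theorems are available for branch groups, by work of Kionke and Schesler~\cite{KS24} and of Bishop and Schesler~\cite{BS25}, but they do not provide self-similarity. On the other hand, Bartholdi and Mitrofanov~\cite{BM20} showed that wreath recursions can simulate machines, and they found a finitely generated self-similar group with unsolvable word problem.\smallskip

In this paper, we answer the question for finitely generated subgroups. Theorem~\ref{thm:A} states that \emph{a finitely generated group embeds in a finitely generated self-similar group if and only if it acts faithfully and computably on a regular rooted tree}. A single self-similar group serves for all groups acting on a given tree. Theorem~\ref{thm:B} states that \emph{the self-similar group can be chosen finitely $L$-presented if and only if the given group also has solvable word problem}. For a group which is itself finitely presented or finitely $L$-presented, the computability conditions hold automatically, and it is enough that the group acts faithfully on some regular rooted tree. That finite quotients must be effectively available in embedding theorems of this kind was observed by Rauzy~\cite{Rau21}.\smallskip

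In Section~\ref{sec:Branch}, we reduce both theorems to finding a group whose elements are separated by iterating finitely many endomorphisms. In Section~\ref{sec:Machine}, we show that iterating one endomorphism of a free group can list any computable sequence of suitable finite groups. This proves the first theorem. Sections~\ref{sec:HNN} and~\ref{sec:Lpres} replace a recursive presentation by a finite $L$-presentation. The remaining difficulty is that the auxiliary generators must act faithfully as well. We overcome it in Section~\ref{sec:Self} with a group which contains infinitely many copies of itself and whose endomorphisms list its own finite quotients. The list is computed by Hartung's algorithm. Section~\ref{sec:Apps} contains applications.\smallskip

Several of our tools are classical. The branch groups are modelled on an example of P.~M.~Neumann~\cite{Neu86}, and their presentations are obtained by the method of~\cite{Bar03}. Our tape groups resemble the groups used by Wilson~\cite{Wil80}. The use of commutators as logical conjunctions goes back to Maurer and Rhodes~\cite{MR65} and Barrington~\cite{Bar89}; it was applied to automaton groups in~\cite{WW23}. The HNN extensions are variants of those in~\cite{HNN49} and in Higman's rope trick~\cite{Hig61}.

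\section{Preliminaries}\label{sec:Pre}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we compose homomorphisms from right to left. The $m$-th derived subgroup of $F$ is $F^{(m)}$. If $h$ is a group element and $E$ is a subset of an index set, then $h_E$ is the function with value $h$ on $E$ and value $1$ elsewhere. In the base group of a wreath product we abbreviate $h_{\{i\}}$ to $h_i$.

\subsection{Finite $L$-presentations}
Let $F$ be a finitely generated free group. A \emph{finite $L$-presentation} consists of finite sets ${\mathcal Q},{\mathcal R}\subset F$ and $\Phi\subset\End(F)$. It defines the quotient of $F$ by the normal closure of ${\mathcal Q}\cup\bigcup_{\sigma\in\Phi^*}\sigma({\mathcal R})$, where $\Phi^*$ is the monoid generated by $\Phi$. We will use the following result.

\begin{theorem}[Hartung~\cite{Har11}]\label{thm:Hartung}
Let $F/N$ be finitely $L$-presented. It is decidable whether a given homomorphism from $F$ to a finite group is trivial on $N$.
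\end{theorem}

A more flexible description of the same groups is convenient; compare~\cite{BPR24}. Consider a finite directed graph. Attach to each vertex a finitely generated free group with a finite set of \emph{seeds}, and to each edge a homomorphism between the corresponding groups. The set of all images of seeds along the paths that end at a fixed vertex, including the empty path, is called \emph{substitutive}.

By adding a vertex, one sees that substitutive sets are closed under finite unions, under homomorphic images, and under taking the orbit of a finitely generated monoid of endomorphisms. If $R\subset F$ is substitutive and $y\in F$, then so is $\{[r,y]\mid r\in R\}$. To see this, adjoin to each vertex group a generator $y'$ fixed by all edges, replace each seed $r$ by $[r,y']$, and send $y'$ to $y$ along an edge to a new vertex.

\begin{lemma}
Let $F$ be a finitely generated free group and $N\unlhd F$. The group $F/N$ is finitely $L$-presented if and only if $N$ is the normal closure of a substitutive set.
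\end{lemma}
\begin{proof}
The relators of a finite $L$-presentation form a substitutive set. A change of finite generating set replaces the relators by a homomorphic image together with finitely many further words. This proves one direction.

Conversely, let $F_1$ be the free product of copies of all vertex groups. Extend each edge to an endomorphism of $F_1*F$ which kills all factors except its source. Let $\pi\colon F_1\to F$ be the projection onto the chosen vertex group. These endomorphisms, the seeds, and the fixed relators $x^{-1}\pi(x)$, for the generators $x$ of $F_1$, form a finite $L$-presentation of $F/N$.
\end{proof}

\subsection{Actions on rooted trees}
Let $X$ be a finite alphabet. A homomorphism
\[
 \psi\colon G\to G\wr\Sym(X),\qquad g\mapsto (g|_x)_{x\in X}\,\pi_g,
\]
defines an action on the rooted tree $X^*$ by $(xv)^g=x^{\pi_g}v^{g|_x}$. Iteration defines the \emph{section} $g|_v$ for every word $v$. The group $G$ is \emph{self-similar} if this action is faithful for some $X$ and $\psi$. An action of a finitely generated group on $X^*$ by tree automorphisms is \emph{computable} if every generator acts by a computable map. The action of a finitely generated self-similar group is computable, because $\psi$ is specified by finitely many words and permutations.

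For $d\geq2$, let $\C_d$ be the class of finite groups $Q$ having a chain of subgroups $Q=Q_0\geq Q_1\geq\dots\geq Q_k=1$ with all indices $[Q_i:Q_{i+1}]\leq d$. Intersecting, projecting and concatenating chains shows that $\C_d$ is closed under subgroups, quotients and extensions. It contains $\Sym(d)$ and all finite $2$-groups. Hence a group acting faithfully on the $d$-ary rooted tree is residually $\C_d$. If the action is computable, then the finite groups induced on the levels can be computed.

Conversely, the cosets of a chain give a faithful action of $Q\in\C_d$ on the $d$-ary tree. Suppose that a computable sequence of homomorphisms from $G$ to groups in $\C_d$ separates the elements of $G$. Letting the $n$-th of these groups act below the vertex $1^n0$, we obtain a faithful computable action of $G$.

The normal subgroups with quotient in $\C_d$ define the pro-$\C_d$ topology. In a residually $\C_d$ group, open normal subgroups and retracts are closed, and the topology induced on them is their own pro-$\C_d$ topology. For open normal subgroups this follows by taking normal cores. Free groups are residually $2$-groups, and so they are residually $\C_d$.

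\subsection{Perfect overgroups}
Let $F$ be free on $x_1,\dots,x_r$, and let $H=F/N$ with $N\leq[F,F]$. For $n=r+5$, put
\[
 P(H)=\{(h^{(0)},\dots,h^{(n-1)})\,\pi\in H\wr\Alt(n)\mid h^{(0)}\cdots h^{(n-1)}\in[H,H]\}.
\]
Define $\theta\colon F\to P(F)$ by $\theta(x_i)=(x_i)_0(x_i^{-1})_i$. Then $\theta(v)=v_0$ for all $v\in[F,F]$.

\begin{lemma}\label{lem:Perfect}
The group $P(H)$ is finitely generated and perfect, and $\theta$ induces an embedding $H\to P(H)$. If $R$ normally generates $N$, then $\theta(R)$ normally generates the kernel of $P(F)\to P(H)$. If $H$ is finitely presented or finitely $L$-presented, then so is $P(H)$.
\end{lemma}
\begin{proof}
Since $[g_0g_1^{-1},h_0h_2^{-1}]=[g,h]_0$, the group $P(H)\cap H^n$ is generated by the elements $h_ih_j^{-1}$. If $\pi$ maps $i$ to $j$ and fixes a third index $l$, then $h_ih_j^{-1}=[h_i^{-1}h_l,\pi]$. Thus $P(H)$ is perfect.

The kernel of the epimorphism $P(F)\to P(H)$ is $N^n$, which is the normal closure of the elements $\theta(v)=v_0$ with $v\in R$. Hence $\theta$ induces a homomorphism on $H$, and its $0$-th coordinate shows that it is injective.

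By~\cite[Theorem~A]{BHMS13}, a subgroup of a finite direct product of finitely presented groups is finitely presented if it surjects onto every pair of factors. This applies to $P(F)\cap F^n$. So $P(F)$ is finitely presented, and the remaining assertions follow.
\end{proof}

\section{Constructing self-similar groups from endomorphisms}\label{sec:Branch}
We say that a finitely generated perfect self-similar group $\Gamma$ is of \emph{Neumann type} if its recursion is an isomorphism $\Gamma\to\Gamma\wr\Alt(Z)$, where $|Z|\geq5$. Such a group is level-transitive and regular branch over itself. If $g$ moves a vertex $v$, then $[[g,h_v],h'_v]=[h,h']_v$ for all $h,h'\in\Gamma$. Therefore every non-trivial normal subgroup contains a level stabilizer, and $\Gamma$ is just-infinite.

Let $\Omega=\bigsqcup_{k\geq0}\Z/2^k\Z$. We call its elements \emph{cells} and its $k$-th part \emph{block $k$}. Let $O_j$ consist of the cells $0$ of all blocks $k\geq j$, and put $O=O_0$. Note that
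\begin{equation}\label{eqn:Oj}
 O_j=O\setminus(O+2^{j-1})\qquad(j\geq1).
\end{equation}
For a group $B$, let an infinite cyclic group $\la t\ra$ act on $B^\Omega$ by translation, so that $(b_E)^t=b_{E+1}$. The \emph{tape group} of $B$ is
\[
 C(B)=\la\, t,\ b_O\ (b\in B)\,\ra\leq B^\Omega\rtimes\la t\ra .
\]
It contains a copy of $B$.

\begin{proposition}\label{prop:Neumann}
Let $P$ be a finitely generated perfect self-similar group. Over every sufficiently large alphabet there is a group $\Gamma$ of Neumann type which contains $C(P)$. If $P$ is finitely $L$-presented, then so is $\Gamma$.
\end{proposition}
\begin{proof}
Let $\psi_P$ be the recursion of $P$, over a non-empty alphabet $X$. Its permutations are even because $P$ is perfect. Put $Z=X\sqcup\{0,1\}\sqcup W$ with $|W|\geq|X|+3$. Let $T=\Alt(Z)$, let $\bar T$ be a copy of $T$, and let $E=T*\bar T*P$. Define $\psi\colon E\to E\wr T$ by
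\[
 \psi(\tau)=\tau,\qquad \psi(\bar\tau)=\tau_0\,\bar\tau_1,\qquad
 \psi(g)=g_0\,\psi_P(g)\qquad(\tau\in T,\ g\in P).
\]
Let $J$ be the kernel of the action on $Z^*$, and put $\Gamma=E/J$. Each of the three free factors acts faithfully.

If $\pi\in T$ fixes $0$ and maps $X$ into $W$, then $[\psi(g),\psi(h)^\pi]=[g,h]_0$ for $g,h\in P$. If $\pi$ fixes $1$ and maps $0$ into $W$, then the same commutator equals $[g,h]_1$ for $g,h\in\bar T$. Thus $\psi(E)$ contains $P$ and $\bar T$ in single coordinates, and hence also $T$ in a single coordinate. So $\psi$ is surjective and $\Gamma$ is of Neumann type.

Take $\tau=(0\;1)(w\;w')$ with $w,w'\in W$, and put $t=\tau\bar\tau$. Then $t$ exchanges $0$ and $1$, and the sections of $t^2$ at these letters are $t^{\pm1}$. By induction, $t$ acts on $\{0,1\}^k$ as a cycle of length $2^k$. Let $v\in\{0,1\}^*$ and $y\in XZ^*$. Then $(vy)^t=v^ty$. An element $g\in P$ sends $vy$ to $vy^g$ if $v\in0^*$, and it fixes $vy$ otherwise. It also fixes all words which are not of this form. As $P$ acts faithfully on $XZ^*$, we obtain $\la t,P\ra\cong C(P)$.

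Define $J_0=1$ and $J_{n+1}=\psi^{-1}(J_n^Z)$. We claim that $J=\bigcup_nJ_n$. Divide the infinite words over $Z$ into three classes: those with almost all letters in $X\cup\{0\}$, those with almost all letters equal to $1$, and the rest. The group $E$ preserves each class. Along a word of the first class, the sections of elements of $T$ and $\bar T$ are eventually trivial. The same holds for $T$ and $P$ along the second class, and for all three factors along the third. Consequently, along any infinite word, the sections of a given $g\in E$ eventually lie in $P$ or in $\bar T$. If $g\in J$, these sections act trivially, so they are trivial in $E$. By K\"onig's lemma, $g\in J_n$ for some $n$.

Finally, let $P$ be finitely $L$-presented, and let $F\to E$ be an epimorphism from a finitely generated free group. The group $E\wr T$ is presented by the relators of $P$ and finitely many others. Hence the kernel of $F\to E\wr T$, which is the preimage of $J_1$, is normally generated by a substitutive set $R$. Choose $\sigma\in\End(F)$ with $\psi(\sigma(x))=x_0$ for all generators $x$. By induction, $R\cup\sigma(R)\cup\dots\cup\sigma^{n-1}(R)$ normally generates the preimage of $J_n$. Therefore $\Gamma$ is finitely $L$-presented.
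\end{proof}

Both of our theorems rely on the following criterion.

\begin{lemma}\label{lem:Criterion}
Let $B$ be of Neumann type, and let $M=F/N$ be finitely generated with $N\leq[F,F]$. Suppose that there are finite sets $\Phi\subset\End(M)$ and $\Psi\subset\Hom(M,C(B))$ with
\[
 \bigcap_{\beta\in\Psi,\ \gamma\in\Phi^*}\ker(\beta\gamma)=1.
\]
Then $M$ embeds in a group of Neumann type. If $M$ and $B$ are finitely $L$-presented, this group can be chosen finitely $L$-presented.
\end{lemma}
\begin{proof}
Let $\Gamma\geq C(B)$ be given by Proposition~\ref{prop:Neumann}, and put $P=P(M)\times\Gamma$. By Lemma~\ref{lem:Perfect} and Proposition~\ref{prop:Neumann}, it suffices to show that $P$ is self-similar.

We have three kinds of recursions on $P$. The first applies the recursion of $\Gamma$ to the second factor and kills the first. Each $\gamma\in\Phi$, applied coordinatewise, gives a recursion $(g,h)\mapsto(\gamma(g),1)$ over one letter. Each $\beta\in\Psi$ gives a recursion $(g,h)\mapsto\beta(g)\in\Gamma\wr\Alt(n)$ over $n$ letters. Combine all of them over the disjoint union of their alphabets, and let $J$ be the kernel of the action. The first recursion shows that $J\leq P(M)\times1$. If $(g,1)\in J$, then $(\gamma(g),1)\in J$ for all $\gamma\in\Phi^*$. Thus $\beta\gamma(g)$ has trivial permutation, and its coordinates lie in $J\cap(1\times\Gamma)=1$. The hypothesis yields $g=1$.
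\end{proof}

\begin{lemma}\label{lem:Base}
For each $d\geq2$, there are a finitely $L$-presented group $B_d$ of Neumann type and an element $\tau\in B_d$ with the following property. Given $Q\in\C_d$ and $q_0,\dots,q_{r-1}\in Q$, one can compute an embedding $\varepsilon\colon Q\to B_d$ and elements $v_1,\dots,v_{2r}\in B_d$ such that
\begin{equation}\label{eqn:Code}
 \varepsilon(q_\nu)=[[\tau,v_{2\nu+1}],v_{2\nu+2}]\qquad(0\leq\nu<r).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:Neumann} to the trivial group, with $|Z|\geq d+2$, and let $\tau\in\Alt(Z)$ move $0$. If $Q_1\leq Q$ has index at most $d$ and embeds in $B_d$, then $Q$ embeds in $Q_1\wr\Sym(d)$ and so in $B_d\wr\Alt(Z)\cong B_d$. Thus $B_d$ contains every group in $\C_d$.

The group $Q\wr(\Z/|Q|\Z)$ belongs to $\C_d$. In it, the constant function $q$ is a commutator of the shift and the function $i\mapsto q^i$. Hence $Q$ has an embedding in $B_d$ whose image consists of commutators. Compose it with $g\mapsto g_0$. Since $[g,h]_0=[[\tau,g_0],h_0]$, the required data exist. The group $B_d$ is recursively presented and acts faithfully and computably, so its word problem is solvable. We can therefore find the data by exhaustive search.
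\end{proof}

\section{Simulating a machine by an endomorphism}\label{sec:Machine}
Let $B$ be a perfect group with a finite symmetric generating set $S$. For each $b\in S$, fix an expression $b=\prod_i[u_i,v_i]$ with words $u_i,v_i$ over $S$. For all $E,E'\subseteq\Omega$, we have
\begin{equation}\label{eqn:Boole}
\begin{aligned}
 b_{E\cap E'}&=\textstyle\prod_i[(u_i)_E,(v_i)_{E'}], &\qquad b_{E\setminus E'}&=b_E\,b_{E\cap E'}^{-1},\\
 b_{E\cup E'}&=b_E\,b_{E'\setminus E}, & b_{E\pm1}&=(b_E)^{t^{\pm1}}.
\end{aligned}
\end{equation}
Thus, if we represent a set $E$ by the tuple $(b_E)_{b\in S}$, these operations are carried out by group words which do not depend on the sets. In particular, by~\eqref{eqn:Oj}, the group $C(B)$ contains all $b_{O_j}$ and all finitely supported functions.

By a \emph{machine} we mean a deterministic one-tape Turing machine with a distinguished \emph{signal state}, in which each cell also has a \emph{register} holding an element of $B$. The registers are initially trivial and cannot be read. In each step, the machine may multiply the register under its head on the right by an element of $S$. A machine which has stopped remains idle in a state other than the signal state.

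Fix an input word, and let $2^j$ be at least $4$ and at least the length of the input. In the \emph{$j$-th run}, each block $k\geq j$ is a circular tape with its own copy of the machine. The input is written from cell $0$ on, and the head starts at cell $0$. The blocks $k<j$ are blank and have no head. Let $A(m)\subseteq\Omega$ be the set of cells which carry a head in the signal state after $m$ steps.

\begin{lemma}\label{lem:Simulation}
For every machine $\M$, there are a finitely generated free group $F_\M$, an endomorphism $\alpha$ of $F_\M$, and elements $t,w,\eta_b\in F_\M$ $(b\in S)$ with $\alpha(t)=t$ and $\alpha^m(\eta_b)\in F_\M^{(m)}$ for all $m$, such that the following holds. For every input and every $j$ as above, there is a homomorphism $\beta_j\colon F_\M\to C(B)$ with $\beta_j(t)=t$ for which:
\begin{enumerate}
\item[(a)] $\beta_j\alpha^m(w)\in B^\Omega$ gives the registers after $m$ steps of the $j$-th run;
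\item[(b)] $\beta_j\alpha^m(\eta_b)=b_{A(m)}$;
\item[(c)] every element of $C(B)$ has a preimage under $\beta_j$ which is fixed by $\alpha$.
\end{enumerate}
Moreover, for a fixed input, a fixed $j_0$ as above, and $z\in F_\M$, the elements $\beta_j\alpha^m(z)$ with $m\geq0$ and $j\geq j_0$ are represented by a substitutive set of words in the generators of $C(B)$.
\end{lemma}
\begin{proof}
The \emph{type} of a cell is its tape symbol, together with the state of the head if a head is present. For each type $\lambda$ other than a blank without head, let $E_\lambda(m)$ be the set of cells of this type after $m$ steps. The next type of a cell is determined by the types of the cell and its two neighbours. It is a blank without head if all three are. Hence $E_\lambda(m+1)$ is given by a fixed expression in the sets $E_\mu(m)$, using only the operations in~\eqref{eqn:Boole}.

Let $F_\M$ be free on $t$, $w$, and symbols $o_b$ and $y_{\lambda,b}$. Let $V$ be the normal closure of the $y_{\lambda,b}$. We let $\alpha$ fix $t$ and the $o_b$. We let $\alpha(y_{\lambda,b})$ be the word which computes $b_{E_\lambda(m+1)}$ from the tuples representing the $E_\mu(m)$. By ending this computation with the intersection of the resulting set with itself, we ensure that $\alpha(y_{\lambda,b})\in[V,V]$. Therefore $\alpha^m(V)\leq V^{(m)}$. Put $\alpha(w)=w\prod y_{\lambda,b}$, where the product runs over the pairs such that a head of type $\lambda$ multiplies its register by $b$. Put $\eta_b=\prod y_{\lambda,b}$, where $\lambda$ runs over the types containing the signal state.

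Define $\beta_j(t)=t$, $\beta_j(w)=1$, $\beta_j(o_b)=b_O$, and $\beta_j(y_{\lambda,b})=b_{E_\lambda(0)}$. The last element lies in $C(B)$, since $E_\lambda(0)$ is a finite union of translates of $O_j$. By induction, $\beta_j\alpha^m(y_{\lambda,b})=b_{E_\lambda(m)}$. This gives (a) and (b), and (c) holds by the choice of the $o_b$.

By~\eqref{eqn:Oj}, the map $\beta_j$ is given by words in $t$, the $b_O$, and $t'=t^{2^{j-1}}$, and these words do not depend on $j$. To obtain the last assertion, iterate $\alpha$, substitute these words, iterate $t'\mapsto t'^2$, and finally substitute $t^{2^{j_0-1}}$ for $t'$.
\end{proof}

A \emph{job} is a tuple $(e;v_1,\dots,v_l)$ consisting of an integer $e\geq0$ and words over $S$. To \emph{serve} it, a machine writes $v_i$ into the register of cell $e+i$ for each $i$, signals once at cell $e$, and then clears the registers by writing the inverse words. Our machines signal only when serving a job. They mark cell $0$ and use the cells $0,1,2,\dots$ in this order. Thus they notice when a block has no more space, and they never wrap around it. They begin serving a job only after reserving the space needed to finish it.

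Fix $d$, let $B=B_d$, and choose $S$ to contain the element $\tau$ of Lemma~\ref{lem:Base}. Let $\U$ be a universal machine whose input is a program enumerating jobs. It serves these jobs in turn, and it stops if it runs out of space. So it serves only jobs from the enumeration, and each of them is served on every sufficiently large block. In $F_\U$, put
\begin{equation}\label{eqn:z}
 z_\nu=\bigl[[\eta_\tau,w^{t^{-2\nu-1}}],w^{t^{-2\nu-2}}\bigr]\qquad(\nu\geq0).
\end{equation}
Then $\alpha^m(z_\nu)\in F_\U^{(m)}$, and the function $\beta_j\alpha^m(z_\nu)$ is trivial outside $A(m)$. At a cell where a job $(e;v_1,\dots,v_{2r})$ from Lemma~\ref{lem:Base} is being signalled, its value is $\varepsilon(q_\nu)$ for $\nu<r$, by~\eqref{eqn:Code}. It will be important that $F_\U$, $\alpha$ and the $z_\nu$ do not depend on the program.

\begin{theorem}\label{thm:A}
A finitely generated group embeds in a finitely generated self-similar group if and only if it has a faithful computable action on a regular rooted tree. For every $d\geq2$, there is one group of Neumann type which contains all finitely generated groups having such an action on the $d$-ary tree.
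\end{theorem}
\begin{proof}
The condition is necessary, as noted in Section~\ref{sec:Pre}. For the converse, consider a program which runs all Turing machines in parallel. Whenever the $e$-th of them prints a multiplication table of a group $Q\in\C_d$ and a tuple $q_0,\dots,q_{r-1}\in Q$, the program issues the job $(e;v_1,\dots,v_{2r})$ given by Lemma~\ref{lem:Base}. Let $\beta=\beta_j$ belong to this input of $\U$, for some $j$. Put
\[
 J=\bigcap_{m\geq0}\ker(\beta\alpha^m),\qquad M=F_\U/(J\cap[F_\U,F_\U]).
\]
Both $\alpha$ and $\beta$ descend to $M$. Let $\Psi$ consist of $\beta$ and the homomorphisms $M\to\la t\ra$ given by the exponent sums of the free generators. By Lemma~\ref{lem:Criterion}, with $\Phi=\{\alpha\}$, the group $M$ embeds in a group of Neumann type.

Let $G=\la x_0,\dots,x_{r-1}\ra$ act faithfully and computably on the $d$-ary tree. For some $e$, the $e$-th Turing machine prints exactly the groups induced by $G$ on the levels, with the images of the generators. Choose $i$ with $2^i>e$. By~\eqref{eqn:Boole} and Lemma~\ref{lem:Simulation}(c), there is $\eta\in F_\U$ with
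\[
 \beta\alpha^m(\eta)=\tau_{A(m)\cap(O_i+e)}\qquad(m\geq0).
\]
Define $z'_\nu$ as in~\eqref{eqn:z}, with $\eta$ in place of $\eta_\tau$. At each cell, the tuple $(\beta\alpha^m(z'_\nu))_{\nu<r}$ is trivial or is the image of $(x_\nu)_{\nu<r}$ in an embedded level quotient of $G$. Every level occurs for some $m$ and some cell. Hence a word in the $z'_\nu$ lies in $J$ if and only if the same word in the $x_\nu$ is trivial in $G$. As the $z'_\nu$ are commutators, they generate a copy of $G$ in $M$.
\end{proof}

\section{Finite quotients of certain HNN extensions}\label{sec:HNN}
Let $K$ be a residually $\C_d$ group, let $D\leq K$ be closed in the pro-$\C_d$ topology, and let $\varphi\colon D\to H$ be a homomorphism. We consider the HNN extension
\[
 H^\varphi=\la\,K\times H,\ s\mid k^s=k\,\varphi(k)\ \ (k\in D)\,\ra .
\]
Its associated subgroups are $D\times1$ and the graph of $\varphi$. Every element has an expression
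\[
 (k_0,h_0)\,s^{\pm1}\,(k_1,h_1)\cdots s^{\pm1}\,(k_n,h_n)
\]
which is reduced in the sense of Britton's lemma~\cite[Chapter~IV]{LS77}. The \emph{test elements} of this expression are the non-trivial elements among the $h_i$ and, for $k_i\in D$, among the $h_i\varphi(k_i)^{-1}$. A homomorphism $\rho\colon H\to Q\in\C_d$ is \emph{admissible} if $\rho\varphi$ is continuous for the topology induced on $D$ by $K$. A finite direct product of admissible homomorphisms is admissible.

\begin{lemma}\label{lem:HNN}
Let $1\neq g\in H^\varphi$, and let $\rho\colon H\to Q$ be admissible. If $\rho$ kills no test element of a reduced expression for $g$, then $g$ survives in a quotient of $Q^{\rho\varphi}$ which belongs to $\C_d$.
\end{lemma}
\begin{proof}
Choose an open normal subgroup $U$ of $K$ with $U\cap D\leq\ker(\rho\varphi)$, such that $k_i\notin U$ whenever $k_i\neq1$, and $k_i\notin DU$ whenever $k_i\notin D$. Put $\bar K=K/U$. Then $\rho\varphi$ induces a homomorphism $\bar\varphi$ on the image $\bar D$ of $D$. Let $V$ be the corresponding HNN extension of $\bar K\times Q$. It is a quotient of $Q^{\rho\varphi}$. Our choices ensure that the expression for $g$ remains reduced and non-trivial in $V$. It thus suffices to show that $V$ is residually $\C_d$.

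Choose a function $\chi\colon\bar K\to Q$ with $\chi(kk')=\chi(k)\bar\varphi(k')$ for $k\in\bar K$ and $k'\in\bar D$. Let $\bar K\times Q$ act on itself by right multiplication, and let $s$ act by $(k,q)\mapsto(k,q\chi(k))$. This defines a homomorphism $V\to Q\wr\bar K\in\C_d$ which is injective on $\bar K\times Q$. Its kernel acts freely on the Bass--Serre tree and so is a free group of finite rank. Hence $V$ is residually $\C_d$.
\end{proof}

Let $G=F/N$, where $F$ is free on a finite set $\X$. Take $K=D=F$, let $\varphi\colon F\to G$ be the quotient map, and write $G^+=G^\varphi$. Eliminating the generators $\varphi(x)=[x,s]$ gives
\begin{equation}\label{eqn:Plus}
 G^+=\la\,\X,s\mid [[x,s],x']\ \ (x,x'\in\X),\quad [v,s]\ \ (v\in R)\,\ra,
\end{equation}
where $R$ is any set of normal generators of $N$. Here we use that the first family of relators makes $v\mapsto[v,s]$ a homomorphism on $F$. Every homomorphism from $G$ to a group in $\C_d$ is admissible, and we obtain

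\begin{corollary}\label{cor:Plus}
The group $G^+$ contains $G$, and its relators are commutators. If $G$ is finitely $L$-presented or residually $\C_d$, then so is $G^+$. If $N$ is the intersection of a descending chain of normal subgroups $N_i$ with $F/N_i\in\C_d$, then each non-trivial element of $G^+$ survives in $(F/N_i)^+$ for all large $i$.
\end{corollary}

\section{From recursive presentations to finite $L$-presentations}\label{sec:Lpres}
In this section, we use a machine to write down relators. We first need a presentation of the group in which it runs.

\begin{lemma}\label{lem:Tape}
If $B$ is finitely presented and perfect, then $C(B)$ is finitely $L$-presented.
\end{lemma}
\begin{proof}
Write $b$ for the generator $b_O$, and let $F$ be free on $S\cup\{t\}$. Define $\sigma\in\End(F)$ by letting $\sigma(t)=t^2$ and letting $\sigma(b)$ be a word for $b_{O_1}$. It induces an injective endomorphism of $C(B)$, which moves the value of a function from cell $i$ of block $k$ to cell $2i$ of block $k+1$. The word $\delta(b)=b\,\sigma(b)^{-1}$ represents the function with value $b$ on block $0$ only. Hence the relators of $B$ and the words
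\[
 [\delta(b),t],\qquad[\delta(b),\sigma(b')],\qquad
 [\sigma(b)^{t^{2n+1}},\sigma(b')]\qquad(b,b'\in S,\ n\geq0)
\]
are trivial in $C(B)$. Together with their images under all powers of $\sigma$, they form a substitutive set. Let $\tilde C$ be the group that it defines. Then $\sigma$ is an endomorphism of $\tilde C$. The second family shows that $b\mapsto b\,\sigma(b)^{-1}$ is a homomorphism $\delta\colon B\to\tilde C$.

A relation of $C(B)$ has exponent sum $0$ in $t$. It is therefore conjugate to a word $v$ in the elements $b^{t^n}$ with $0\leq n<2^j$, for some $j$. We show by induction on $j$ that $v=1$ in $\tilde C$. For $j=0$, it is a relation of $B$. For $j>0$, substitute $b^{t^n}=\delta(b)\sigma(b)^{t^n}$ and collect terms. This gives
\[
 v=\delta(u)\,\sigma(v_0)\,\sigma(v_1)^t\quad\text{in }\tilde C,
\]
where $u\in B$ and $v_0,v_1$ are words of the same kind for $j-1$. In $C(B)$, the three factors have disjoint supports. So $u$, $v_0$ and $v_1$ are trivial there, and the induction hypothesis applies.
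\end{proof}

\begin{proposition}\label{prop:Lpres}
Let $G$ be a finitely generated recursively presented group with a faithful computable action on a regular rooted tree. Then $G$ embeds in a finitely $L$-presented group which is residually $\C_d$ for some $d$.
\end{proposition}
\begin{proof}
Write $G=F/N$, and let $N_i\unlhd F$ be the kernel of the action on level $i$. By~\eqref{eqn:Plus} and Lemma~\ref{lem:Perfect}, the group $B=P(F^+)$ is finitely presented and perfect. Choose $S$ to contain $\theta(s)$. For $L\unlhd F$, let $\tilde L$ be the kernel of $B\to P((F/L)^+)$. It is the normal closure of the elements $[\theta(v),\theta(s)]$, where $v$ runs over any set of normal generators of $L$. By Corollary~\ref{cor:Plus}, we have $\bigcap_i\tilde N_i=\tilde N$, the group $B/\tilde N$ contains $G$, and all $B/\tilde N_i$ are residually $\C_d$ for one sufficiently large $d$.

Consider a machine with two phases. In the first, it enumerates $N$ and serves the job $(0;\theta(v))$ for each $v$ found, until it runs out of space. In the second, it clears its tape and computes finite generating sets of $N_0,N_1,\dots$ in turn, always retaining the last complete one. When it runs out of space again, it serves $(0;\theta(v))$ for each $v$ in the retained set and stops. We let it keep a step counter in both phases, so that space does run out on every block. There is $j_0\geq2$ such that, on each block $k\geq j_0$, the second phase serves generators of a group $N_{i(k)}$. Moreover, $i(k)\to\infty$. Put $L_k=\tilde N_{i(k)}$.

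Apply Lemma~\ref{lem:Simulation} to this machine, and put $z=[w^{t^{-1}},\eta_{\theta(s)}]$. The function $\beta_j\alpha^m(z)$ has value $[\theta(v),\theta(s)]$ at cell $0$ of each block $k\geq j$ which signals a job $(0;\theta(v))$ at time $m$. It is trivial elsewhere. Let $I\unlhd C(B)$ be the normal closure of these functions, for $m\geq0$ and $j\geq j_0$, and of the functions supported on the blocks $k<j_0$. The latter form a finitely generated group. By Lemmas~\ref{lem:Simulation} and~\ref{lem:Tape}, the group $C(B)/I$ is finitely $L$-presented. We claim that $I$ is the kernel of the natural homomorphism
\[
 \pi\colon C(B)\to\prod_{k\geq j_0}(B/L_k)\wr(\Z/2^k\Z).
\]

All jobs served on block $k$ come from $N_{i(k)}$, so $I\leq\ker\pi$. The quotient of $\beta_k\alpha^m(z)$ by $\beta_{k+1}\alpha^m(z)$ is the part of the former on block $k$. The second phase therefore shows that $I$ contains every $L_k$-valued function supported on block $k$. If $v\in N$, then the first phase signals $(0;\theta(v))$ at one and the same time on all sufficiently large blocks. Thus $[\theta(v),\theta(s)]_{O_j}\in I$ for some $j$. Adding the finitely many missing blocks and taking the normal closure, we find $b_O\in I$ for all $b\in\tilde N$.

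Now let $f\in\ker\pi$. Its exponent sum in $t$ is $0$. After conjugation by a power of $t$, there are $j\geq j_0$ and elements $b^{(n)}\in B$ such that $f$ agrees with
\[
 f'=\prod_{0\leq n<2^j}(b^{(n)})_{O+n}
\]
on all blocks $k\geq j$. Then $b^{(n)}\in\bigcap_{k\geq j}L_k=\tilde N$, and so $f'\in I$. The function $ff'^{-1}$ is finitely supported and lies in $\ker\pi$. Hence it belongs to $I$ as well, which proves the claim.

It follows that $C(B)/I$ is residually $\C_d$. The elements $b_O$ generate a copy of $B/\tilde N$ in it, and this copy contains $G$.
\end{proof}

\section{A group which lists its own finite quotients}\label{sec:Self}
Let $G$ be finitely $L$-presented and residually $\C_d$. We will embed $G$ in a finitely $L$-presented group $M$ to which Lemma~\ref{lem:Criterion} applies. Replacing $G$ by $G^+$, we may assume that $G=\la\X\mid R_G\ra$, where $R_G$ is a substitutive set of commutators.

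Let $B_d$, $F_\U$, $\alpha$ and $z_\nu$ be as in Section~\ref{sec:Machine}, and let $\Y$ be the basis of $F_\U$. We do not choose a program yet. Let $F$ be the free group on
\[
 \{x_0,\dots,x_{r-1}\}=\X\sqcup\Y\sqcup\{a,c,s\}.
\]
Put $f_\infty=c^4$ and $f_i=(c^4)^{a^{2^i}}$ for $i\geq0$. Extend $\alpha$ to $F$ by letting it fix $\X$, $c$ and $s$, and by $\alpha(a)=a^{2^r}$. Define $\kappa\in\End(F)$ by $\kappa(x_\nu)=[f_\nu,s]\,z_\nu$. Then
\begin{equation}\label{eqn:Copies}
 \alpha^m\kappa(x_\nu)=[f_{rm+\nu},s]\,\alpha^m(z_\nu).
\end{equation}
Let $R_0$ consist of $R_G$, the word $[f_\infty,s]$, and the words $[y,a]$ and $[y,c]$, where $y$ runs over $\X\cup\Y$ and over all words~\eqref{eqn:Copies}. Let $R$ be the smallest subset of $F$ with
\begin{equation}\label{eqn:R}
 R=R_0\cup\bigcup_{m\geq0}\alpha^m\kappa(R),
\end{equation}
and put $M=\la x_0,\dots,x_{r-1}\mid R\ra$. Clearly $R\subseteq[F,F]$. The set $R_0$ is substitutive. To produce $R$, feed $R_0$ into a new vertex, add an edge $\kappa$ to a second vertex carrying a loop $\alpha$, and add an identity edge back. Thus $M$ is finitely $L$-presented.

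To determine the structure of $M$, let $K$ be free on $a,c$, and let $D=\la f_\infty,f_0,f_1,\dots\ra\leq K$. The listed elements form a basis of $D$. Let $M_m$ be a copy of $M$ with generators $x_{\nu,m}$, and put
\[
 H=G*F_\U*M_0*M_1*\cdots .
\]
Define $\varphi\colon D\to H$ by $\varphi(f_\infty)=1$ and $\varphi(f_{rm+\nu})=x_{\nu,m}\,\alpha^m(z_\nu)^{-1}$.

\begin{lemma}\label{lem:Structure}
We have $M\cong H^\varphi$. In particular, $M$ contains $G$. Both $\alpha$ and $\kappa$ induce endomorphisms of $M$, and the one induced by $\kappa$ is injective.
\end{lemma}
\begin{proof}
By~\eqref{eqn:Copies}, the relation $f_{rm+\nu}^s=f_{rm+\nu}\,\varphi(f_{rm+\nu})$ says that $x_{\nu,m}=\alpha^m\kappa(x_\nu)$. Use it to eliminate $x_{\nu,m}$. The relators of $M_m$ become $\alpha^m\kappa(R)$, and the other remaining relators become $R_0$. By~\eqref{eqn:R}, this is the presentation of $M$. Under this isomorphism, $\kappa$ is the embedding $M\cong M_0\leq H\leq H^\varphi$. Finally, $\alpha$ sends $\alpha^m\kappa(R)$ into $R$, and it sends every element of $R_0$ to a consequence of $R_0$.
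\end{proof}

\begin{lemma}\label{lem:Closed}
The subgroup $D$ is closed in $K$. A homomorphism $\rho\colon H\to Q\in\C_d$ is admissible if it kills almost all $M_m$ and maps $F_\U$ onto a $2$-group.
\end{lemma}
\begin{proof}
The group $\la a,c^4\ra$ is a free factor of a normal subgroup of index $4$ in $K$. In turn, it has a normal subgroup of index $2^j$ with basis $a^{2^j}$ and $(c^4)^{a^n}$, where $0\leq n<2^j$. The group
\[
 D_j=\la a^{2^j},f_\infty,f_0,\dots,f_{j-1}\ra
\]
is a free factor of the latter. Hence $D_j$ is closed in $K$, and $K$ induces on it its own pro-$\C_d$ topology. Clearly $D\leq D_j$. An element of $\bigcap_jD_j$ has exponent sum $0$ in $a$, so it is a reduced word in the elements $(c^4)^{a^n}$ with $n\in\Z$. For every $j$, each $n$ occurring in it is congruent modulo $2^j$ to $0$ or to some $2^i$ with $i<j$. Taking $2^{j-1}>|n|$ shows that $n$ is $0$ or a power of $2$. Thus $D=\bigcap_jD_j$ is closed.

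Since $\alpha^m(z_\nu)\in F_\U^{(m)}$ and $\rho(F_\U)$ is solvable, there is $j$ with $\rho\varphi(f_i)=1$ for all $i\geq j$. Then $\rho\varphi$ extends to $D_j$ by $a^{2^j}\mapsto1$, and so it is continuous.
\end{proof}

By Lemma~\ref{lem:HNN}, residual properties of $M$ now depend on those of its subgroups $M_m\cong M$. The exponent $4$ in the definition of the $f_i$ turns this dependence into an induction.

\begin{lemma}\label{lem:Residual}
The group $M$ is residually $\C_d$.
\end{lemma}
\begin{proof}
Let $1\neq g\in M$ be represented by a word in $x_0,\dots,x_{r-1}$ containing $n$ letters $c^{\pm1}$. We show by induction on $n$ that $g$ survives in a group in $\C_d$.

Say that an element of $H$ has \emph{weight at most $l$} if it is a product of elements of $G*F_\U$ and at most $l$ letters $x_{\nu,m}^{\pm1}$. No letters $c^{\pm1}$ cancel when a reduced word in the basis of $D$ is written out. So if $k\in D$ can be written with $l$ letters $c^{\pm1}$, then $\varphi(k)$ has weight at most $l/4$.

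Apply Britton reductions in $H^\varphi$ to the word for $g$. Each syllable $(k,h)$ that appears comes from a subword of the original word. If this subword has $l$ letters $c^{\pm1}$, then $k$ can be written with at most $l$ such letters, and $h$ has weight at most $l/4$. Indeed, this holds at the start, and it is preserved by multiplication of adjacent syllables and by the reductions
\[
 s^{-1}(k,1)s\to(k,\varphi(k)),\qquad s(k,\varphi(k))s^{-1}\to(k,1).
\]
Hence $g$ has a reduced expression whose test elements have weight at most $n/2$.

Let $h$ be a test element, and write it in normal form in the free product $H$. Its syllables from the factors $M_m$ are represented by words of length at most $n/2$. If $n=0$, there are no such syllables. If $n>0$, the induction hypothesis applies to them. We can thus choose quotients $\bar G,\bar M\in\C_d$ of $G$ and $M$, and an integer $m_0$, such that $h$ survives in
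\[
 \bar H=\bar G*F_\U*\bar M_0*\dots*\bar M_{m_0},
\]
where the factors $M_m$ with $m>m_0$ are killed. The kernel of the projection $\bar H\to\bar G\times\bar M^{m_0+1}$ is free of finite rank and contains $F_\U$. It has a characteristic subgroup of $2$-power index which does not contain the image of $h$. The quotient of $\bar H$ by this subgroup lies in $\C_d$. By Lemma~\ref{lem:Closed}, it gives an admissible homomorphism which does not kill $h$.

Take the product of these homomorphisms over all test elements, and apply Lemma~\ref{lem:HNN}.
\end{proof}

Now that $M$ is fixed, we can choose the program.

\begin{proposition}\label{prop:Self}
Every finitely $L$-presented group which is residually $\C_d$ embeds in a finitely $L$-presented group of Neumann type.
\end{proposition}
\begin{proof}
It suffices to embed $M$. By Theorem~\ref{thm:Hartung}, we can enumerate all homomorphisms $\rho\colon M\to Q$ with $Q\in\C_d$. For each of them, issue the job $(0;v_1,\dots,v_{2r})$ that Lemma~\ref{lem:Base} computes from $\rho(x_0),\dots,\rho(x_{r-1})$. Let $\beta=\beta_j\colon F_\U\to C(B_d)$ belong to this program, for some $j$. Extend $\beta$ to $F$ by sending $\X$, $a$, $c$ and $s$ to $1$. Then $\beta$ kills $R_0$, and~\eqref{eqn:Copies} gives
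\[
 \beta\alpha^m\kappa(x_\nu)=\beta\alpha^m(z_\nu).
\]
Consequently, $\beta\alpha^m\kappa$ maps $F$ into $B_d^\Omega$. Its composition with the evaluation at any cell is either trivial or of the form $\varepsilon\rho$, with $\rho$ from our list and $\varepsilon$ injective. Every $\rho$ occurs for some $m$ and some cell.

All these homomorphisms kill $R$. So $\beta$ kills $\alpha^m\kappa(R)$ for all $m$, and by~\eqref{eqn:R} it descends to $M$. By Lemma~\ref{lem:Residual}, the maps $\beta\alpha^m\kappa$ separate the elements of $M$. Now apply Lemma~\ref{lem:Criterion} with $\Phi=\{\alpha,\kappa\}$ and $\Psi=\{\beta\}$.
\end{proof}

We can now prove our second embedding theorem.

\begin{theorem}\label{thm:B}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ embeds in a finitely $L$-presented self-similar group.
\item[(ii)] $G$ embeds in a finitely $L$-presented group of Neumann type.
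\item[(iii)] $G$ has solvable word problem and a faithful computable action on a regular rooted tree.
\end{enumerate}
\end{theorem}
\begin{proof}
In a finitely $L$-presented self-similar group, the presentation enumerates the trivial words and the action enumerates the non-trivial ones. So the group satisfies (iii), and so do its finitely generated subgroups. Thus (i) implies (iii). By Propositions~\ref{prop:Lpres} and~\ref{prop:Self}, (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

\section{Further applications}\label{sec:Apps}
For groups given by a finite presentation or a finite $L$-presentation, Proposition~\ref{prop:Self} yields a criterion which does not mention computability.

\begin{corollary}\label{cor:Algebraic}
A finitely $L$-presented group embeds in a finitely $L$-presented self-similar group if and only if it acts faithfully on some regular rooted tree.
\end{corollary}

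The hypotheses of our theorems are easy to check for many familiar groups.

\begin{corollary}
Each of the following groups embeds in a finitely $L$-presented, just-infinite, self-similar regular branch group:
\begin{enumerate}
\item[(a)] every finitely generated self-similar group with solvable word problem, and in particular every group generated by a finite automaton;
\item[(b)] every finitely generated linear group over a field;
\item[(c)] the groups $\mathrm{Aut}(F_n)$, the braid groups, and the mapping class groups of closed orientable surfaces.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:B}.

In (b), the group lies in $\GL_n(A)$ for a finitely generated integral domain $A$. Let $\mathfrak m$ be a maximal ideal of $A$. The rings $A/\mathfrak m^i$ are finite, they can be computed from a finite presentation of $A$ and generators of $\mathfrak m$, and $\bigcap_i\mathfrak m^i=0$. Each $\GL_n(A/\mathfrak m^i)$ is an extension of a $p$-group by $\GL_n(A/\mathfrak m)$, where $p$ is the characteristic of $A/\mathfrak m$. So all these groups lie in one class $\C_d$, and they give a faithful computable action. Equality in $A$ is decidable, and hence the word problem is solvable.

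The groups in (c) are finitely presented and virtually residually $p$; see~\cite{Lub80} for $\mathrm{Aut}(F_n)$, which contains the braid group on $n$ strands, and~\cite{Par09} for mapping class groups. They are therefore residually $\C_d$ for some $d$, and Proposition~\ref{prop:Self} applies.
\end{proof}

The hypothesis on the word problem in (a) cannot be omitted, by~\cite{BM20}.

Our results also show the limits of coset enumeration in self-similar groups. The finite quotients of a group of Neumann type are the quotients of the iterated wreath products of $\Alt(Z)$. Its subgroup counts therefore depend only on $|Z|$, whatever subgroups of infinite index it contains. Moreover, $F_2\times F_2$ has a finitely generated subgroup with undecidable membership problem, by Mihailova's theorem~\cite[Section~IV.4]{LS77}. By Corollary~\ref{cor:Algebraic} and Theorem~\ref{thm:B}, so does some finitely $L$-presented group of Neumann type. Thus the restriction to finite index in the membership test of~\cite{Har11} is necessary even for just-infinite self-similar branch groups.

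Our embeddings are embeddings of abstract groups, and they enlarge the alphabet. The construction does not give finite presentations, and we do not know whether Theorem~\ref{thm:B} remains true with finitely presented self-similar groups in~(i).

\end{document}
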